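# A short proof of Lohmann's single-scale cluster expansion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohmann proved exponential tree decay of truncated correlations, uniformly in the volume, for a complex massive Gaussian measure with a sharp field cutoff, a nonlocal analytic interaction and a repulsive two-body interaction. We give a short, self-contained proof. The main step is to Taylor expand the marginal Gaussian densities in the long-range entries of the covariance and to bound all coefficients at once by Parseval's identity. The proof uses no forest formula, Gaussian integration by parts or tree-graph inequality, and it does not require the covariance to be normal.

## 1. The theorem

### 1.1 Setting and statement

Let $(\mathbb L,d)$ be a finite metric space. As in [L], the quantities

$$c_g(\delta)=\max_x\sum_y e^{-\delta d(x,y)},\qquad c_g'(t)=\max_{Q\neq\emptyset}\frac{|\{x:d(x,Q)\le t\}|}{|Q|}$$

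are regarded as constants independent of $|\mathbb L|$. The length of a graph on $\mathbb L$ is the sum of $d(x,y)$ over its edges. Let $d_{\rm t}(S)$ be the least length of a tree with vertex set $S$.

Fields are maps $\phi:\mathbb L\to\mathbb R^N$ and sources are maps $J:\mathbb L\to\mathbb C^N$. We write a monomial $\alpha$ in their components as $\phi^\alpha J^\alpha$. The two factors have degrees $p_\alpha,q_\alpha$ and involve the sets of sites $A_\alpha,B_\alpha$, respectively. Put $|\alpha|=d_{\rm t}(A_\alpha\cup B_\alpha)$. For $U=\sum_\alpha u_\alpha\phi^\alpha J^\alpha$ define

$$\|U\|_{t,\lambda,m}=\max_x\sum_{\alpha:\,x\in A_\alpha\cup B_\alpha}|u_\alpha|\,t^{p_\alpha}\lambda^{-q_\alpha}e^{m|\alpha|}.$$

For a series in $J$ alone we omit $t$.

For a complex symmetric matrix $H$, the real part $\operatorname{Re}H$ is also the Hermitian part. If $H$ is $q\times q$ and $\operatorname{Re}H>0$, the Gaussian density with covariance $H$ is

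$$\gamma_H(\psi)=\int_{\mathbb R^q}e^{i\xi\cdot\psi-\frac12\xi\cdot H\xi}\frac{d\xi}{(2\pi)^q}=\det(2\pi H)^{-1/2}e^{-\frac12\psi\cdot H^{-1}\psi}.$$

The first expression shows that $\gamma_H$ is holomorphic in $H$ and factorizes when $H$ is block diagonal. It also shows that the marginals of $\gamma_H$ are the densities of the principal submatrices of $H$.

We study

$$Z(J)=\int\gamma_C(\phi)\prod_x\mathbf 1[|\phi_x|\le R]\;e^{V_1(\phi;J)+V_2(\phi;J)}\,d\phi,$$

where $V_1$ is a power series without constant term and

$$V_2(\phi;J)=-\sum_x\Big(\sum_y v^{1/2}(x,y)|\phi_y|^2\Big)^2-a\sum_xJ_x\cdot\phi_x .$$

Fix positive constants $m,m_V,\lambda,\mu,\nu,c_\infty,c_v$, and put $\dot m=2m+3m_V$. The hypotheses involve two small parameters $\mathfrak v_1,\mathfrak v_2\ge0$.

**(C)** The matrix $C$ is complex symmetric, and
$$\operatorname{Re}C^{-1}\ge\mu,\qquad \operatorname{Re}C\ge\nu,\qquad |C_{xi,yj}|\le c_\infty e^{-6md(x,y)}.$$

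**(V1)** There are $r\in(0,R]$ and a nondecreasing function $\omega$ on $[r,R]$ with $\omega(r)\le1$ such that
$$\|V_1\|_{t+1/\mathfrak v_1,\lambda,\dot m}\le\omega(t)\quad(r\le t\le R),\qquad \mu r^2\ge16\,\omega(R)\,c_g'\Big(\frac{\log\omega(R)}{m_V}\Big).$$
The case $R=\infty$, $V_1=0$ is also allowed.

**(V2)** The matrix $v^{1/2}$ is real symmetric, and
$$v^{1/2}\ge c_v\mathfrak v_2^{1/2},\qquad \max_x\sum_ye^{2\dot md(x,y)}|v^{1/2}(x,y)|\le\mathfrak v_2^{1/2},\qquad |a|\le\lambda\mathfrak v_2^{1/4}.$$

**Theorem.** *Let $\delta=\min(m,m_V)$ and $c\ge c_g(\delta)$. There is a number $M$, depending only on $N,m,m_V,\mu,\nu,c_\infty,c_v$ and $c$, with the following property. Assume (C), (V1), (V2) and*

$$R\ge M,\qquad \mathfrak v_1\le M^{-2},\qquad \mathfrak v_2\le M^{-9}.$$

*Then on the polydisc $|J_{x,i}|\le1/\lambda$ the function $Z$ has a logarithm, given by an absolutely convergent power series in $J$, and*

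$$\|\log Z\|_{\lambda,m}\le2 .$$

*Apart from the explicit term $V_1(0;J)$, this logarithm is the Mayer series of a polymer gas.*

In particular, all truncated correlations have tree decay with mass $m$, uniformly in $\mathbb L$.

This contains Theorem 1 of [L], with the same norm, mass and source radius. That theorem assumes in addition that $C$ is normal and that $R/r$ is large.

The condition $\operatorname{Re}C\ge\nu$ only names a constant, since $\operatorname{Re}C=C^*(\operatorname{Re}C^{-1})C>0$. Lohmann's thresholds also depend on this constant [L, §5.2.2], and Section 6 shows that the dependence is unavoidable.

### 1.2 Previous work and what is new

Cluster expansions about a Gaussian measure go back to Glimm, Jaffe and Spencer [GJS]; see [MM] for lattice fields. Their standard modern form uses the Brydges–Kennedy–Abdesselam–Rivasseau (BKAR) forest formula [BK, AR]. With it, Abdesselam, Procacci and Scoppola [APS] treated a positive Gaussian measure with a local quartic interaction. Balaban, Feldman, Knörrer and Trubowitz [BFKT] gave a direct power series method for analytic interactions, but for compactly supported product measures. Lohmann's proof is the only one I know of the theorem in its full generality.

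The contribution here is a simpler proof. In each term of our expansion, only the sites touched by the interaction are integrated, and each such site carries an arbitrarily small factor. We can therefore afford to lose any fixed constant per site, and the short-range part of the covariance need not be expanded at all. The long-range part has small operator norm, so its ordinary Taylor series converges.

| Task | In [L] | Here |
|---|---|---|
| Decoupling | BKAR formula, integration by parts, local factorials | Taylor series and Parseval |
| Stability of the modified covariance | Hadamard products, Schur complements, Oppenheim's inequality | A perturbation of small norm |
| Sharp cutoff | Weak derivatives and surface terms | Never differentiated |
| Two-body term | Positivity-preserving interpolation | A one-site phase |
| $V_1$ at large fields | Enlarged large-field regions and regulators | Each monomial is charged to its largest field |
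| Summation and logarithm | An eleven-parameter family of norms, tree-graph bound, Cayley's formula | A walk around a tree and one induction |

Several ingredients are classical. The auxiliary field in Section 2 is the Hubbard–Stratonovich transformation. Large complex decoupling parameters are a device of Balaban [B, Di]; they also appear, together with forest interpolation and bounds on Gaussian marginals, in [Mi]. Expanding the interaction into monomials follows [BFKT]. The induction in Section 5 is Dobrushin's method [Do], in the site-deletion form of [BFP], for a convergence criterion of Kotecký–Preiss type [KP]. No result from these papers is assumed.

### 1.3 Conventions

By rescaling $J$ we take $\lambda=1$, and we assume $|J_{x,i}|\le1$ throughout. Put

$$\kappa=2m+2\delta,\qquad n=N+1,\qquad \|\cdot\|_t=\|\cdot\|_{t,1,\kappa}.$$

Then $\kappa\le\dot m$, $\kappa+2\delta\le\min(6m,2\dot m)$ and $c\ge1$. We take $M\ge\max(N^4,2\mu,4/\mu)$. The only other condition on $M$ is (11) below.

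## 2. Making the two-body term local

Let $v=(v^{1/2})^2$. Add one real component to the field, writing $\psi_x=(\phi_x,\tau_x)\in\mathbb R^n$, and give $\psi$ the covariance

$$\Gamma=C\oplus\frac{v}{\mu\mathfrak v_2}.$$

If $\mathfrak v_2=0$, use $\mu^{-1}I$ as the second block. Otherwise (V2) shows that $v/\mathfrak v_2$ has spectrum in $[c_v^2,1]$ and entries bounded by $e^{-2\dot md(x,y)}$. Replace $\nu$ by $\min(\nu,c_v^2/\mu,1/\mu)$ and $c_\infty$ by $\max(c_\infty,1/\mu)$. Then

$$\operatorname{Re}\Gamma^{-1}\ge\mu,\qquad\operatorname{Re}\Gamma\ge\nu,\qquad|\Gamma_{xi,yj}|\le c_\infty e^{-(\kappa+2\delta)d(x,y)}.\tag{1}$$

Define

$$f(\psi_x)=\mathbf 1[|\phi_x|\le R]\,e^{i\sqrt{2\mu\mathfrak v_2}\,\tau_x|\phi_x|^2},\qquad \hat\phi_x=\mathbf 1[|\phi_x|\le R]\,\phi_x,$$

$$U(\phi;J)=V_1(\phi;J)-V_1(0;J)-a\sum_xJ_x\cdot\phi_x=\sum_\alpha u_\alpha\phi^\alpha J^\alpha .$$

From now on $\alpha$ ranges over the monomials of $U$, all of which have $A_\alpha\ne\emptyset$. The Gaussian integral over $\tau$ reproduces the quartic term of $V_2$, so

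$$Z(J)=e^{V_1(0;J)}\int\gamma_\Gamma(\psi)\prod_xf(\psi_x)\;e^{U(\hat\phi;J)}\,d\psi.\tag{2}$$

We need only the following facts about $f$ and $U$:

$$|f|\le1,\qquad |f(\eta)-1|\le1/M\ \text{ for }|\eta|\le M,\tag{3}$$

$$\|U\|_{M^2}\le2,\qquad \|U\|_t\le2+\mu t^2/8\ \text{ for }0\le t\le R.\tag{4}$$

The bound (3) holds because $R\ge M$ and $\sqrt{2\mu\mathfrak v_2}\,M^3\le1/M$.

For (4), hypothesis (V1) gives $\|V_1\|_t\le1$ for $t\le r+M^2$. For $r\le t\le R$ it gives $\|V_1\|_t\le\omega(R)$. If $\omega(R)>1$, the factor $c_g'$ in (V1) is at least $1$, so $\omega(R)\le\mu r^2/16$. Hence $\|V_1\|_t\le1+\mu t^2/16$ for all $t\le R$. The source term has norm

$$N|a|t\le t/M^2\le\sqrt\mu\,t/2\le1+\mu t^2/16 .$$

Adding these bounds gives (4).

## 3. Expanding the Gaussian marginals

Fix $\ell>0$, independent of $M$, so large that

$$e^{-\delta\ell}\le\tfrac12,\qquad 2nc_\infty c\,e^{-\delta\ell/2}\le\min(\nu/2,\ \mu\nu^2/4).$$

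A bond $b=\{x,y\}$ has length $|b|=d(x,y)$. It is *long* if $|b|>\ell$ and *short* otherwise. For a finite multiset $G$ of bonds, $|G|$ denotes the total length, counted with multiplicity. Let $\Gamma_X$ be the principal submatrix of $\Gamma$ on $X\subset\mathbb L$.

**Lemma 1.** *There is an expansion $\gamma_{\Gamma_X}=\sum_G\gamma_{X,G}$, over finite multisets $G$ of long bonds in $X$, such that*

$$\sum_G|\gamma_{X,G}(\psi)|\,e^{\kappa|G|}\le\prod_{x\in X}Ke^{-\mu|\psi_x|^2/4},\qquad K=(\pi\nu)^{-n/2}e^{c/2}.\tag{5}$$

*If $d(X,X')>\ell$, and $G,G'$ lie in $X,X'$ respectively, then*

$$\gamma_{X\cup X',\,G+G'}=\gamma_{X,G}\,\gamma_{X',G'}.\tag{6}$$

*Proof.* First, $\operatorname{Re}(\Gamma_X)^{-1}\ge\mu$. To see this, take a complex vector $g$ on $X$, extend $(\Gamma_X)^{-1}g$ by zero, and apply $\Gamma$. The resulting vector $h$ agrees with $g$ on $X$, and

$$\operatorname{Re}\,g^*(\Gamma_X)^{-1}g=\operatorname{Re}\,h^*\Gamma^{-1}h\ge\mu|h|^2\ge\mu|g|^2 .$$

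For each long bond $b=\{x,y\}$ in $X$, multiply the $(x,y)$ and $(y,x)$ blocks of $\Gamma_X$ by a complex variable $s_b$. Call the resulting symmetric matrix $H(s)$, and restrict $s$ to the polydisc

$$|s_b|\le e^{(\kappa+\delta/2)|b|}.$$

By (1), the entries of $H(s)-\Gamma_X$ are bounded by $2c_\infty e^{-3\delta d(x,y)/2}\,\mathbf 1[d(x,y)>\ell]$. Bounding the operator norm by the row and column sums gives

$$\|H(s)-\Gamma_X\|\le2nc_\infty c\,e^{-\delta\ell/2}\le\min(\nu/2,\ \mu\nu^2/4).$$

Thus $\operatorname{Re}H(s)\ge\nu/2$, so $\|H(s)^{-1}\|\le2/\nu$. Similarly $\|(\Gamma_X)^{-1}\|\le1/\nu$. The resolvent identity now gives $\|H(s)^{-1}-(\Gamma_X)^{-1}\|\le\mu/2$, so $\operatorname{Re}H(s)^{-1}\ge\mu/2$. Therefore $\gamma_{H(s)}(\psi)$ is holomorphic in $s$ near the closed polydisc, and on that polydisc

$$|\gamma_{H(s)}(\psi)|\le E(\psi):=(\pi\nu)^{-n|X|/2}e^{-\mu|\psi|^2/4}.$$

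Define $\gamma_{X,G}$ by the Taylor series

$$\gamma_{H(s)}(\psi)=\sum_G\gamma_{X,G}(\psi)\prod_{b\in G}s_b .$$

Setting every $s_b=1$ gives the required expansion. Parseval's identity on the torus $|s_b|=e^{(\kappa+\delta/2)|b|}$ gives

$$\sum_G|\gamma_{X,G}(\psi)|^2e^{(2\kappa+\delta)|G|}\le E(\psi)^2.$$

Since $e^{-\delta|b|}\le\frac12$ for long bonds, we also have

$$\sum_Ge^{-\delta|G|}=\prod_b\big(1-e^{-\delta|b|}\big)^{-1}\le\exp\Big(2\sum_be^{-\delta|b|}\Big)\le e^{c|X|}.$$

The Cauchy–Schwarz inequality yields (5).

In (6), every bond between $X$ and $X'$ is long. Setting the variables of these bonds to zero makes the matrix block diagonal, so the density factorizes. Comparing Taylor coefficients gives (6). ∎

## 4. Diagrams

Expand the interaction in (2) as

$$\prod_xf(\psi_x)\,e^{U(\hat\phi;J)}=\sum_{P,k}F_{P,k}(\psi)\prod_\alpha(J^\alpha)^{k_\alpha},\qquad F_{P,k}=\prod_{x\in P}\big(f(\psi_x)-1\big)\prod_\alpha\frac{(u_\alpha\hat\phi^\alpha)^{k_\alpha}}{k_\alpha!}.\tag{7}$$

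Here $P\subset\mathbb L$, and $k$ is a finite multiset of monomials with multiplicities $k_\alpha$. Put $|k|=\sum_\alpha k_\alpha|\alpha|$. The function $F_{P,k}$ depends only on the field in

$$X(P,k)=P\cup\bigcup_{\alpha\in k}A_\alpha .$$

A *diagram* is a triple $D=(P,k,G)$, where $G$ is a finite multiset of long bonds in $X_D:=X(P,k)$. Its weight, source monomial and length are

$$w_D=\int_{(\mathbb R^n)^{X_D}}\gamma_{X_D,G}\,F_{P,k}\,d\psi,\qquad J^D=\prod_\alpha(J^\alpha)^{k_\alpha},\qquad L_D=|k|+|G|+\ell|X_D| .$$

The empty diagram has weight $1$.

**Lemma 2.** *There is $\varepsilon(M)$, depending only on $M$ and the constants listed in the theorem, such that $\varepsilon(M)\to0$ as $M\to\infty$ and, for every $X\subset\mathbb L$,*

$$\sum_{D:\,X_D=X}|w_D|\,e^{\kappa L_D}\le\varepsilon(M)^{|X|}.\tag{8}$$

*Moreover,*

$$Z(J)=e^{V_1(0;J)}\sum_Dw_DJ^D.\tag{9}$$

*Proof.* For $\eta\in\mathbb R^n$, let $\rho(\eta)=M$ if $|\eta|\le M$ and $\rho(\eta)=1$ otherwise. Fix $\psi$, and put $\rho_x=\rho(\psi_x)$ and $t_x=\rho_x|\hat\phi_x|$. Either $t_x\le M^2$ or $t_x\le\min(R,|\psi_x|)$. So (3) and (4) give

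$$\rho_x|f(\psi_x)-1|\le2,\qquad \|U\|_{t_x}\le2+\mu|\psi_x|^2/8 .$$

If $X(P,k)=X$, every site of $X$ occurs in at least one factor of $F_{P,k}$. Since $\rho_x\ge1$, it follows that

$$|F_{P,k}(\psi)|\prod_{x\in X}\rho_x\le2^{|P|}\prod_\alpha\frac{|u_\alpha(\rho\hat\phi)^\alpha|^{k_\alpha}}{k_\alpha!},$$

where $(\rho\hat\phi)_x=\rho_x\hat\phi_x$. Multiply the right side by $e^{\kappa|k|}$ and sum over all $(P,k)$ with $X(P,k)\subset X$. The result is

$$3^{|X|}\exp\Big(\sum_{\alpha:\,A_\alpha\subset X}|u_\alpha(\rho\hat\phi)^\alpha|\,e^{\kappa|\alpha|}\Big).$$

Assign each $\alpha$ to a site $x\in A_\alpha$ at which $t_x$ is largest. Then $|(\rho\hat\phi)^\alpha|\le t_x^{p_\alpha}$, so the exponent is at most $\sum_{x\in X}\|U\|_{t_x}$. Hence

$$\sum_{X(P,k)=X}|F_{P,k}(\psi)|\,e^{\kappa|k|}\le\prod_{x\in X}\frac{3e^{2+\mu|\psi_x|^2/8}}{\rho(\psi_x)}.\tag{10}$$

Multiply (10) by (5) and by $e^{\kappa\ell|X|}$, and integrate. This gives (8) with

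$$\varepsilon(M)=3Ke^{2+\kappa\ell}\int_{\mathbb R^n}\frac{e^{-\mu|\eta|^2/8}}{\rho(\eta)}\,d\eta,$$

which tends to $0$ by dominated convergence.

The function $|\gamma_\Gamma(\psi)|$ is at most a constant times $e^{-\mu|\psi|^2/2}$. So (10) allows us to insert (7) in (2) and integrate term by term. In each term, integrate out the field outside $X(P,k)$ and expand the marginal by Lemma 1. The bounds (5) and (10) justify the remaining interchange of sum and integral, and (9) follows. ∎

## 5. The logarithm

### 5.1 Polymers

Given a diagram $D=(P,k,G)$, link two sites of $X_D$ if they form a short bond, form a bond of $G$, or lie in a common $A_\alpha$ with $\alpha\in k$. Call $D$ a *polymer* if $X_D$ is nonempty and connected by these links. Two polymers $D,D'$ are *compatible* if $d(X_D,X_{D'})>\ell$.

Decomposition into connected components is a bijection from diagrams to sets of pairwise compatible polymers. Under it, $F_{P,k}$ and $J^D$ factorize, and by (6) so does $w_D$.

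Introduce an indeterminate $z_D$ for each polymer. For $\Lambda\subset\mathbb L$ define the formal power series

$$\Xi_\Lambda=\sum_{\substack{\mathcal D\text{ pairwise compatible}\\ X_D\subset\Lambda\text{ for all }D\in\mathcal D}}\ \prod_{D\in\mathcal D}z_D .$$

Then the sum in (9) is $\Xi_{\mathbb L}$ evaluated at $z_D=w_DJ^D$. The *Mayer series* is the formal logarithm

$$\log\Xi_{\mathbb L}=\sum_\Pi\Phi_\Pi\,z^\Pi,\qquad z^\Pi=\prod_{D\in\Pi}z_D,$$

where $\Pi$ runs over nonempty finite multisets of polymers.

Call $\Pi$ a *cluster* if it cannot be split into two nonempty, mutually compatible parts. Only clusters have $\Phi_\Pi\ne0$. Indeed, if $\Pi$ splits, set $z_D=0$ for all $D\notin\Pi$. Then $\Xi_{\mathbb L}$ becomes a product of two series in disjoint sets of variables, and its logarithm has no mixed terms.

Write $X_\Pi=\bigcup_{D\in\Pi}X_D$ and $L_\Pi=\sum_{D\in\Pi}L_D$. Let $B_\Pi$ be the set of sites occurring in $J^\Pi=\prod_{D\in\Pi}J^D$.

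**Lemma 3.** *Let $\Pi$ be a cluster, $x\in S\subset X_\Pi\cup B_\Pi$ and $y\in X_\Pi$. Then $S$ can be listed as $x=x_1,\dots,x_j$ so that*

$$\sum_{i<j}d(x_i,x_{i+1})\le2L_\Pi-d(x,y).$$

*Proof.* For every $(P,k,G)\in\Pi$, take the bonds of $G$ and a minimal tree on $A_\alpha\cup B_\alpha$ for each $\alpha\in k$. Add a spanning forest of the graph of short bonds in $X_\Pi$, which has length at most $\ell|X_\Pi|$. The result is a connected graph on $X_\Pi\cup B_\Pi$ of length at most $L_\Pi$.

Choose a spanning tree of this graph and double every edge not on its path from $x$ to $y$. An Euler trail from $x$ to $y$ then visits every vertex and has length at most $2L_\Pi-d(x,y)$. List $S$ in order of first visit and apply the triangle inequality. ∎

### 5.2 Convergence

Put $\sigma=ce^{\delta\ell}$. Every closed ball of radius $\ell$ contains at most $\sigma$ sites. We now fix $M$ so large that $\varepsilon=\varepsilon(M)$ satisfies

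$$c\,e^\sigma\varepsilon\le\tfrac13.\tag{11}$$

Put $\beta_D=|w_D|e^{2mL_D}$.

**Lemma 4.** *For every $x\in\mathbb L$,*

$$\sum_{\Pi:\,x\in X_\Pi}|\Phi_\Pi|\,\beta^\Pi\le1/c .$$

*Proof.* Let $D$ be a polymer with $x\in X_D$. Apply Lemma 3 with $\Pi=\{D\}$, $S=X_D$ and $y=x$. Since $\kappa=2m+2\delta$, we obtain a listing $x=x_1,\dots,x_j$ of $X_D$ with

$$\beta_D\le|w_D|\,e^{\kappa L_D}\prod_{i<j}e^{-\delta d(x_i,x_{i+1})}.$$

Sum over the polymers with a given listing by (8), and then over $x_j,\dots,x_2$. By (11),

$$\sum_{\text{polymers }D:\ x\in X_D}\beta_D\,e^{\sigma|X_D|}\le\sum_{j\ge1}(e^\sigma\varepsilon)^jc^{j-1}\le\frac1{2c}.\tag{12}$$

For a formal series $g=\sum g_\Pi z^\Pi$, possibly with a constant term, let $\|g\|_\beta=\sum|g_\Pi|\beta^\Pi$. This quantity is subadditive and submultiplicative. We prove by induction on $|\Lambda|$ that

$$\|\log\Xi_\Lambda-\log\Xi_{\Lambda\setminus x}\|_\beta\le1/c\qquad\text{for all }x\in\Lambda.\tag{13}$$

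There is nothing to prove for $\Lambda=\emptyset$. Let $X_D^+=\{y:d(y,X_D)\le\ell\}$. A compatible family has at most one polymer containing $x$, so

$$\frac{\Xi_\Lambda}{\Xi_{\Lambda\setminus x}}=1+\sum_{D:\,x\in X_D\subset\Lambda}z_D\,\frac{\Xi_{\Lambda\setminus X_D^+}}{\Xi_{\Lambda\setminus x}}.$$

The set $\Lambda\setminus X_D^+$ is obtained from $\Lambda\setminus x$ by deleting at most $\sigma|X_D|$ sites. Apply the induction hypothesis to each deletion. Since $c\ge1$, the last quotient has norm at most $e^{\sigma|X_D|}$. By (12), the sum over $D$ has norm at most $1/(2c)$. The logarithm of the right side therefore has norm at most $-\log(1-\frac1{2c})\le1/c$, which proves (13).

Finally, $\log\Xi_{\mathbb L}-\log\Xi_{\mathbb L\setminus x}$ consists exactly of the terms $\Phi_\Pi z^\Pi$ with $x\in X_\Pi$. ∎

### 5.3 Proof of the theorem

We have $|w_DJ^D|\le\beta_D$. By Lemma 4, the series

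$$W(J)=\sum_\Pi\Phi_\Pi\,w^\Pi J^\Pi$$

converges absolutely and uniformly on the closed unit polydisc. Absolute convergence lets us substitute $z_D=w_DJ^D$ in the identity $\exp(\log\Xi_{\mathbb L})=\Xi_{\mathbb L}$. By (9), $V_1(0;J)+W(J)$ is then a logarithm of $Z(J)$, analytic in the open polydisc.

Fix $x\in\mathbb L$. If $\Pi$ is a cluster with $x\in B_\Pi$, Lemma 3 with $S=B_\Pi$ gives $d_{\rm t}(B_\Pi)\le2L_\Pi-d(x,y)$ for every $y$ in the nonempty set $X_\Pi$. Hence, by Lemma 4,

$$\sum_{\Pi:\,x\in B_\Pi}|\Phi_\Pi w^\Pi|\,e^{md_{\rm t}(B_\Pi)}\le\sum_ye^{-md(x,y)}\sum_{\Pi:\,y\in X_\Pi}|\Phi_\Pi|\,\beta^\Pi\le\frac{c_g(m)}{c}\le1 .$$

Thus $\|W\|_{1,m}\le1$. Also $\|V_1(0;\cdot)\|_{1,m}\le\omega(r)\le1$ by (V1). Therefore $\|\log Z\|_{1,m}\le2$. ∎

## 6. Remarks

**The thresholds must depend on $\nu$.** Take one site, $N=4$, $V_1=V_2=0$ and $C=z^{-1}I$ with $\operatorname{Re}z=1$. We may take $\mu=c_\infty=1$. Direct integration gives

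$$Z=1-(1+u)e^{-u},\qquad u=zR^2/2 .$$

The equation $e^u=1+u$ has infinitely many roots, and their real parts $\log|1+u|$ tend to infinity. So $Z$ vanishes for arbitrarily large $R$ and suitable $z$. No threshold for $R$ can therefore depend on $C$ only through $\mu$ and $c_\infty$.

**Scope.** The proof uses only (1), (3) and (4), so it applies to any measurable one-site factor $f$ satisfying (3). I have not optimized $M$. I make no claim about the further results of [L] that lie outside its Theorem 1, such as the extension to other stable polynomials in §4.4 or the explicit range of chemical potentials in §6.2.
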